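\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\dist}{\operatorname{dist}}

\title{A Short Proof of Decay of Correlations\\ for Slowly Mixing Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
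We give a short proof of Melbourne's theorem that a suspension flow over a Young tower with tails $O(1/n^{\beta+1})$ has decay of correlations $O(1/t^\beta)$, unless its periods satisfy a Liouville-type relation. The proof covers all $\beta>0$, logarithmic factors, and unbounded roof functions, for both semiflows and flows.

Earlier proofs truncate the system and study the Laplace transform of the correlation function. Here we show directly that the distance from equilibrium at time $t$ is at most a small multiple of the distance at time $t/2$, plus a term of the required size.
\end{abstract}

\section{Introduction}

By a theorem of Dolgopyat~\cite{D98b}, a Diophantine condition on the periods of an Axiom~A flow forces superpolynomial mixing for smooth observables. Melbourne carried this over to suspensions over the towers of Young~\cite{Y98,Y99}, first with exponential tails~\cite{M07} and then with polynomial tails~\cite{M}. In this paper, we give a simpler proof of the theorems in~\cite{M}.

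The setting is a nonuniformly expanding or nonuniformly hyperbolic map $T:M\to M$ with invariant probability measure $\nu$, inducing set $Y$ and return time $r:Y\to\Z^+$. A H\"older roof function $h$ determines the space
\[
M^h=\{(x,u):0\le u\le h(x)\}/\sim\,,\qquad (x,h(x))\sim(Tx,0),
\]
on which the (semi)flow $T_t(x,u)=(x,u+t)$ preserves $\nu^h=\nu\times{\rm Lebesgue}/\int h\,d\nu$. Suppose that $\{r>n\}$ has measure $O(1/n^{\beta+1})$. The result of~\cite{M} is that, unless the periods are exceptional,
\begin{align}\label{eq-rho}
\textstyle \rho_{v,w}(t)=\int v\;w\circ T_t\,d\nu^h-\int v\,d\nu^h\int w\,d\nu^h=O(1/t^\beta)
\end{align}
for observables with enough derivatives along the flow.

The argument in~\cite{M} truncates the tower at a height depending on $t$. Operator renewal sequences and a resolvent estimate from~\cite{M07} are then used to continue the Laplace transform of the truncated correlation function, with control of the dependence on the height. The singularity at zero requires a further argument, which was supplied in~\cite{M18}. That paper and its companion by B\'alint, Butterley \& Melbourne~\cite{BBM} contain the most streamlined proofs known to us. They dispense with the tower. They still use truncation, a preliminary theorem on rapid mixing, fractional derivatives of the resolvent, and perturbation theory for the leading eigenvalue. Moreover, the analysis for semiflows is carried out a second time for flows, on a series of approximations to the observables.

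None of these ingredients is needed here. We introduce a quantity $E(t)$ that measures the distance from equilibrium, after time $t$, of Lipschitz densities on $Y$, and prove that
\begin{align}\label{eq-intro}
E(t)\le 2^{-\beta-1}E(t/2)+Ct^{-\beta}.
\end{align}
Iterating gives $E(t)=O(t^{-\beta})$. The advantage of~\eqref{eq-intro} is that no rate has to be proved for the low frequencies. A small constant is enough, and it comes from dominated convergence. The high frequencies are handled by cancellation between two explicit inverse branches, together with a union bound. Since the argument tolerates small errors, it applies to semiflows and flows simultaneously. The only results quoted are the construction of the invariant measures, and bounded distortion and exponential mixing for Gibbs-Markov maps.

\begin{rmk}
Several ideas are borrowed. The norm depending on the frequency $b$, the cancellation after $O(\ln|b|)$ iterates, and the exchange of flow derivatives for powers of $b$ are due to Dolgopyat~\cite{D98a,D98b}. The function $D$ in Section~\ref{sec-core} is a symbolic temporal distance function, and the closest precedents for Lemma~\ref{lem-D} are the direct cancellation estimates of Pollicott \& Zhang~\cite{PZ} and Zhang~\cite{Zh}. From~\cite{M18,BBM} we take the use of an unbounded roof over the induced map, and the interpolation~\eqref{eq-interp}. The Poisson equation in Lemma~\ref{lem-low} is familiar from Gordin~\cite{Gor}. Inequality~\eqref{eq-intro} can be regarded as a real-variable substitute for the Wiener lemmas of operator renewal theory~\cite{Sarig,Gou}. Section~\ref{sec-hyp} uses the coboundary of Sina{\u\i} and Bowen~\cite{Sinai,Bowen}, and averages along stable leaves as in Butterley \& Melbourne~\cite{BM}.
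\end{rmk}

\begin{rmk}
For flows we assume, as in~\cite{M,Y98}, that $T$ contracts stable disks exponentially. This fails for the slowly mixing Lorentz gases discussed in~\cite{M}; see~\cite{M18,BBM}. Those examples are treated in~\cite{BBM} under other hypotheses, and we do not reprove that extension.
\end{rmk}

Section~\ref{sec-main} contains the statements and an outline of the proof. The central estimate is proved in Section~\ref{sec-core}. It is applied to semiflows in Section~\ref{sec-exp}, to flows in Section~\ref{sec-hyp}, and to unbounded roof functions in Section~\ref{sec-unb}.

\section{Statement of the main results}
\label{sec-main}

Fix $\beta>0$, $\gamma\ge0$, and write
\[
\xi(t)=(\ln(2+t))^\gamma\,t^{-\beta},\qquad t>0.
\]
(We use $\ln(2+t)$ in place of $\ln t$ so that the bounds make sense for small $t$.) Note that $\xi(t/c)\le c^\beta\xi(t)$ for $c\ge1$, that $\xi$ is eventually decreasing, and that $\int_t^\infty\xi(u)u^{-1}du\le C\xi(t)$. Throughout, $C$ denotes a constant that may change from line to line and does not depend on $t$ or on the observables.

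\subsection{Nonuniformly expanding semiflows}

Let $T:X\to X$ be a nonsingular ergodic map of a locally compact separable bounded metric space $(X,d)$ with Borel probability measure $\mu_0$. Suppose that $Y\subset X$ has an at most countable partition into sets $Y_j$ of positive measure, and that $r:Y\to\Z^+$ is integrable and takes a constant value $r(j)$ on $Y_j$. Put $F=T^r$. We call $T$ {\em nonuniformly expanding} if there are $\lambda>1$, $\eta\in(0,1)$ such that, uniformly in $j$,
\begin{itemize}
\item[(1)] $F$ maps $Y_j$ bijectively onto $Y$;
\item[(2)] $d(Fy,Fy')\ge\lambda d(y,y')$ for $y,y'\in Y_j$;
\item[(3)] $d(T^\ell y,T^\ell y')\le Cd(Fy,Fy')$ for $y,y'\in Y_j$ and $0\le\ell<r(j)$;
\item[(4)] the logarithm of the $\mu_0$-Jacobian of $(F|Y_j)^{-1}$ is $\eta$-H\"older on $Y$ with constant~$C$.
\end{itemize}
Let $\nu$ be the invariant probability measure equivalent to $\mu_0$. The roof function $h$ is always assumed to satisfy
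\begin{itemize}
\item[(5)] $h_*=\inf h>0$, and $|h(x)-h(x')|\le Cd(x,x')^\eta$ whenever $x,x'$ lie in the same set $T^\ell Y_j$, $0\le\ell<r(j)$.
\end{itemize}

For $v:X^h\to\R$, let $\partial_tv$ be the derivative along orbits of the semiflow, and set
\[
\|v\|_\eta=|v|_\infty+\sup_{x\ne x',\,u}\frac{|v(x,u)-v(x',u)|}{d(x,x')^\eta},
\qquad \|v\|_{m,\eta}=\sum_{i=0}^m\|\partial_t^iv\|_\eta .
\]
The space $C^{m,\eta}(X^h)$ consists of those $v$ that are $m$ times differentiable along orbits and have $\|v\|_{m,\eta}<\infty$.

Fix a finite union $Z$ of partition elements. A periodic point of $F$ whose $F$-orbit stays in $Z$ has periods $\tau$, $d$, $q$ under $T_t$, $T$, $F$ respectively; here $d=\sum_{i<q}r\circ F^i$ and $\tau=\sum_{\ell<d}h\circ T^\ell$. The resulting triples $(\tau,d,q)$ form a set $\mathcal T_Z$.

\begin{thm}[{\cite[Theorem~2.2]{M}}]\label{thm-exp}
Assume (1)--(5), that $h$ is bounded, and that $\mu_0(r>n)=O(\xi(n)/n)$. Then at least one of the following holds.
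\begin{itemize}
\item[(a)] There are $C,m\ge1$ such that
\[
|\rho_{v,w}(t)|\le C\|v\|_{m,\eta}|w|_\infty\,\xi(t)
\]
for all $t>0$, $v\in C^{m,\eta}(X^h)$, $w\in L^\infty(X^h)$.
\item[(b)] For every $\alpha>0$, there are constants $C,\beta_0\ge1$ and sequences $|b_k|\to\infty$, $\omega_k,\varphi_k\in[0,2\pi)$, such that with $n_k=[\beta_0\ln|b_k|]$,
\begin{align}\label{eq-data}
\dist(b_kn_k\tau+\omega_kn_kd+q\varphi_k,2\pi\Z)\le Cq|b_k|^{-\alpha}
\end{align}
for all $k\ge1$ and $(\tau,d,q)\in\mathcal T_Z$.
\end{itemize}
\end{thm}

\begin{rmk}
Here and in the next two theorems, our proof gives (b) with $\omega_k=0$, $\beta_0=1$, $C=\pi$. In particular, (a) holds if $F$ has three fixed points for which $(\tau_1-\tau_3)/(\tau_2-\tau_3)$ is Diophantine, as one sees by subtracting the corresponding relations~\eqref{eq-data}. The elimination of $\omega_k$ was first achieved in~\cite{M18}.
\end{rmk}

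\subsection{Nonuniformly hyperbolic flows}

Now let $T:M\to M$ be nonuniformly hyperbolic in the sense of Young~\cite{Y98}, with SRB measure $\nu$, and let $\mu^u$ be Lebesgue measure on an unstable disk. The properties that we use are listed in Subsection~\ref{sec-back}. The objects $C^{m,\eta}(M^h)$, $Z$ and $\mathcal T_Z$ are defined as above.

\begin{thm}[{\cite[Theorem~2.6]{M}}]\label{thm-hyp}
Assume that $h$ is bounded and satisfies (5), and that $\mu^u(r>n)=O(\xi(n)/n)$. Then either there are $C,m\ge1$ such that
\[
|\rho_{v,w}(t)|\le C\|v\|_{m,\eta}\|w\|_{m,\eta}\,\xi(t)
\]
for all $t>0$, $v,w\in C^{m,\eta}(M^h)$, or alternative (b) of Theorem~\ref{thm-exp} holds.
\end{thm}

\subsection{Unbounded roof functions}

\begin{thm}\label{thm-unb}
Let $T$ be nonuniformly expanding or nonuniformly hyperbolic, and suppose that $r$ has exponential tails. Let $h$ satisfy (5) and $\nu(h>t)=O(t^{-(\beta+1)})$. Then the conclusion of Theorem~\ref{thm-exp} or Theorem~\ref{thm-hyp}, respectively, holds with $\gamma=\beta+1$.
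\end{thm}

\begin{rmk}
For semiflows this is~\cite[Theorem~2.7]{M}. (The tail condition there concerns a larger set than $\{h>t\}$. It is written in terms of $\mu_0$ but is applied to the invariant measure, and we have stated it for the latter.) For flows, it gives the rate anticipated in~\cite[Remark~1.2]{M}.
\end{rmk}

\subsection{Strategy of the proof}

We write $T_tx$ for $T_t(x,0)$. Let $h_\ell=\sum_{i<\ell}h\circ T^i$, and let $H(y)=h_{r(y)}(y)$ be the induced roof function.

\vspace{-1ex}
\paragraph{Step 1} The function $g(y,t)=w(T_ty)$ satisfies $g(y,t)=g(Fy,t-H(y))$. For flows, this remains approximately true after collapsing stable leaves. We study the integrals $\int_Y\phi\,g(\cdot,t)\,d\mu$, with $\phi$ Lipschitz, for any such almost invariant $g$.

\vspace{-1ex}
\paragraph{Step 2} We average in $t$ over a long but fixed window. After subtracting a constant from $g$, the average is at most $2^{-\beta-1}E(t/2)+C\xi(t)$, because the window hardly changes when shifted by $H$.

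\vspace{-1ex}
\paragraph{Step 3} The remainder contains only frequencies bounded away from zero. We iterate the invariance relation $t^{1/(\beta+2)}$ times, at a cost of $O(\xi(t))$. Unless~\eqref{eq-data} holds, this many iterates make these frequencies negligible. Steps~2 and~3 give~\eqref{eq-intro}.

\vspace{-1ex}
\paragraph{Step 4} We write $\rho_{v,w}(t)$ as a superposition of the integrals in Step~1.

\section{Decay for almost invariant functions}
\label{sec-core}

Let $F$ be a measure-preserving map of a probability space $(Y,\mu)$ that sends each element of an at most countable partition $\{Y_j\}$ bijectively onto $Y$. The separation time $s(y,y')$ is the first $n\ge0$ for which $F^ny$, $F^ny'$ belong to different partition elements. We assume that $d_\theta=\theta^s$ is a metric for $\theta\in(0,1)$, and write $\|\phi\|_\theta=|\phi|_\infty+|\phi|_\theta$, where $|\phi|_\theta$ is the $d_\theta$-Lipschitz constant. We assume also that $F$ is {\em Gibbs-Markov}: for some $\theta_0\in(0,1)$, the function $\log(d\mu/d\mu\circ F)$ is $d_{\theta_0}$-Lipschitz on $Y_j$, uniformly in $j$. Fix
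\[
0<\epsilon<\min\{1,\beta\},\qquad \theta=\theta_0^\epsilon .
\]

Let $R$ be the transfer operator, so $\int R\phi\;\psi\,d\mu=\int\phi\;\psi\circ F\,d\mu$. Let $\cI_n$ be the set of inverse branches $\sigma:Y\to Y$ of $F^n$, and let $\sigma_j\in\cI_1$ be the branch with image $Y_j$. We use two standard facts (see~\cite[Chapter~4]{Aar} and~\cite{AD}). First,
\begin{align}\label{eq-J}
R^n\phi=\sum_{\sigma\in\cI_n}J_\sigma\;\phi\circ\sigma,\qquad
\sum_{\sigma\in\cI_n}J_\sigma=1,\qquad
C^{-1}\mu(\sigma Y)\le J_\sigma\le\|J_\sigma\|_\theta\le C\mu(\sigma Y).
\end{align}
Second, $R$ has a spectral gap, so
\begin{align}\label{eq-gap}
\textstyle\sum_{n\ge0}\|R^n\phi\|_\theta\le C\|\phi\|_\theta\quad\text{whenever $\int\phi\,d\mu=0$.}
\end{align}
It is immediate from~\eqref{eq-J} that
\begin{align}\label{eq-Rn}
\textstyle\|R^n\phi\|_\theta\le C\sum_{\sigma\in\cI_n}\mu(\sigma Y)\|\phi\circ\sigma\|_\theta .
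\end{align}

Let $H:Y\to\R$ satisfy $\int H\,d\mu>0$; it need not be positive. We assume that there is a function $Q\ge1$, with constant value $Q(j)$ on $Y_j$, such that
\begin{align}\label{eq-H}
|H|\le Q,\qquad |H(y)-H(y')|\le Q(j)d_{\theta_0}(y,y'),\qquad \mu(Q\ge t)\le C\xi(t)/t,
\end{align}
for all $y,y'\in Y_j$ and $t>0$. Write $H_n$, $Q_n$ for the Birkhoff sums under $F$. Since $\mu(Q_n\ge t)\le n\mu(Q\ge t/n)$, the tail bound gives
\begin{align}\label{eq-Q}
\int Q^{1+\epsilon}d\mu<\infty,\qquad
\int_{\{Q>t\}}Q\,d\mu\le C\xi(t),\qquad
\mu(Q_n\ge t)\le Cn^{\beta+2}\xi(t)/t .
\end{align}
The reason for passing from $\theta_0$ to $\theta$ is that
\begin{align}\label{eq-interp}
\min\{1,Q(j)d_{\theta_0}\}\le Q(j)^\epsilon d_\theta .
\end{align}

Let $Z$ be a finite union of partition elements, labelled so that $Y_1\subset Z$, and let $Z_0=\bigcap_{n\ge0}F^{-n}Z$. The sets $\sigma_1^iY$, $i\ge1$, are nested, and $|H\circ\sigma_1^i|_\theta\le Q(1)\theta^i$. Hence there is a constant $\tau_0$ with $\|H\circ\sigma_1^i-\tau_0\|_\theta\le C\theta^i$. Define
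\[
\textstyle\Psi=\sum_{i\ge1}(H\circ\sigma_1^i-\tau_0),\qquad D=H-\tau_0+\Psi-\Psi\circ F .
\]
Then $D$ is $d_\theta$-Lipschitz on $Z$.

\begin{defn}
We call $H$ {\em nonresonant} on $Z$ if there are $\alpha,b_0>0$ such that for each $b\ge b_0$, some $p\in Z_0$ satisfies $|e^{ibD(p)}-1|\ge b^{-\alpha}$.
\end{defn}

\begin{defn}
A measurable function $g:Y\times\R\to\R$ is {\em almost invariant}, of order $m$ and with constant $C_g$, if
\begin{itemize}
\item[(i)] $g(y,\cdot)$ is $C^m$ for each $y$, and $|\partial_t^ig|\le C_g$ for $0\le i\le m$;
\item[(ii)] for each $t>0$ there is a function $e_t$ on $Y$ with $\int e_t\,d\mu\le C_g\,\xi(t)/t$ and
\[
|g(y,u)-g(Fy,u-H(y))|\le e_t(y)\quad\text{for all $y\in Y$, $u\ge t$.}
\]
\end{itemize}
\end{defn}

The goal of this section is the following estimate.

\begin{thm}\label{thm-core}
Suppose that $H$ is nonresonant on $Z$. Then there are $C,m\ge1$ with the following property. For each almost invariant $g$ of order $m$, there is a number $c_g$ with $|c_g|\le CC_g$ such that
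\[
\Bigl|\int_Y\phi\,(g(\cdot,t)-c_g)\,d\mu\Bigr|\le CC_g\|\phi\|_\theta\,\xi(t)
\]
for all $t>0$ and all $d_\theta$-Lipschitz $\phi$.
\end{thm}

We first relate the hypothesis to the periodic data.

\begin{prop}\label{prop-data}
Suppose that $H$ fails to be nonresonant on $Z$. Then there are $b_k\to\infty$ and $\varphi_k\in[0,2\pi)$ such that, with $n_k=[\ln b_k]$,
\[
\dist(b_kn_kH_q(p)+q\varphi_k,2\pi\Z)\le\pi q\,b_k^{-k}
\]
whenever $p\in Z_0$ and $F^qp=p$.
\end{prop}

\begin{proof}
Choose $x_k\ge e^{k+2}$ with $|e^{ix_kD}-1|\le x_k^{-k}$ on $Z_0$. The sum of $D$ over $p,\dots,F^{q-1}p$ is $H_q(p)-q\tau_0$, so
\[
\textstyle\dist(x_k(H_q(p)-q\tau_0),2\pi\Z)\le\frac\pi2\,q\,x_k^{-k}.
\]
The range of $b\mapsto b[\ln b]$ contains the intervals $[ne^n,ne^{n+1})$, $n\ge1$, and doubling maps each gap $[ne^{n+1},(n+1)e^{n+1})$ into the next interval. Thus $b_kn_k\in\{x_k,2x_k\}$ for some $b_k$. Here $n_k\ge2$, so $b_k\le x_k$. Take $\varphi_k=-b_kn_k\tau_0\bmod2\pi$.
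\end{proof}

\begin{rmk}
In this proof, $u_k=e^{ix_k\Psi}$ satisfies $|e^{-ix_kH}u_k\circ F-e^{-ix_k\tau_0}u_k|\le x_k^{-k}$ on $Z_0$. So nonresonance also follows from absence of approximate eigenfunctions on $Z_0$, the hypothesis used in~\cite{M,M18,BBM}.
\end{rmk}

For the rest of the section, $H$ is nonresonant on $Z$.

\subsection{Estimates for the Gibbs-Markov map}

For $b\in\R$, let $R_b\phi=R(e^{-ibH}\phi)$, so $R_b^n\phi=R^n(e^{-ibH_n}\phi)$.

\begin{lemma}\label{lem-D}
For each $\delta>0$ there is $A>0$ such that
\[
|R_b^n\phi|_\infty\le2\exp\{-n(2+|b|)^{-A}\}\,\|\phi\|_\theta\quad\text{for all $|b|\ge\delta$, $n\ge1$.}
\]
\end{lemma}

\begin{proof}
Put $B=2+|b|$. Since $B\ge2$, constants can be absorbed into powers of $B$.

If $\sigma=\sigma_{j_0}\cdots\sigma_{j_{n-1}}$, then $|H_n\circ\sigma|_\theta\le\sum_{i<n}Q(j_i)\theta^{n-i}$. By invariance of $\mu$, it follows that $\sum_{\sigma\in\cI_n}\mu(\sigma Y)|H_n\circ\sigma|_\theta\le(1-\theta)^{-1}\int Q\,d\mu$. Hence by~\eqref{eq-J} there is $C_0\ge1$ such that
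\begin{align}\label{eq-LY}
|R_b^n\phi|_\infty\le|\phi|_\infty,\qquad |R_b^n\phi|_\theta\le C_0B|\phi|_\infty+\theta^n|\phi|_\theta .
\end{align}
Define $\|\phi\|_b=\max\{|\phi|_\infty,|\phi|_\theta/(4C_0B)\}$, and suppose that $\|\phi\|_b\le1$.

Fix an integer $l\ge b_0/\delta$. We apply nonresonance at $l|b|$, and use $|e^{ilx}-1|\le l|e^{ix}-1|$. After increasing $\alpha$ independently of $b$, this provides $p\in Z_0$ with
\[
|e^{ibD(p)}-1|\ge2B^{-\alpha}.
\]

Let $N=\lceil A_1\ln B\rceil$, where $A_1$ is a large constant. Given $y\in Y$, let $x$ be the point with $F^Nx=y$ and $s(x,p)\ge N$. Consider
\[
y_1=\sigma_1^Nx,\qquad y_2=\sigma_1^{N+1}Fx .
\]
Both are preimages of $y$ under $F^{2N}$, and $s(y_1,y_2)\ge N$. Their orbits merge at $Fx$, so
\begin{align*}
H_{2N}(y_1)-H_{2N}(y_2)&=H(x)+\sum_{i=1}^NH(\sigma_1^ix)-\sum_{i=1}^{N+1}H(\sigma_1^iFx)\\
&=D(x)+O(\theta^N)=D(p)+O(\theta^N).
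\end{align*}
Let $z_k=e^{-ibH_{2N}(y_k)}$ for $k=1,2$. For $A_1$ large enough,
\[
|z_1-z_2|\ge2B^{-\alpha}-CB\theta^N\ge B^{-\alpha},\qquad
|\phi(y_1)-\phi(y_2)|\le4C_0B\theta^N\le\tfrac18B^{-2\alpha}.
\]
In particular $y_1\ne y_2$. Also $|z_1+z_2|=(4-|z_1-z_2|^2)^{1/2}\le2-\frac14B^{-2\alpha}$, and so
\[
|z_1\phi(y_1)+z_2\phi(y_2)|\le2-\tfrac18B^{-2\alpha}.
\]

Let $\kappa=\min_{Y_j\subset Z}\inf J_{\sigma_j}>0$. The points $F^iy_1$, $F^iy_2$ lie in $Z$ for $0\le i<2N$. Hence in the convex combination $R_b^{2N}\phi(y)$, the terms coming from $y_1$ and $y_2$ each have weight at least $\kappa^{2N}$. Therefore
\[
|R_b^{2N}\phi(y)|\le(1-2\kappa^{2N})+\kappa^{2N}(2-\tfrac18B^{-2\alpha})\le1-B^{-A_2}
\]
for a constant $A_2\ge1$. By~\eqref{eq-LY}, $|R_b^{2N}\phi|_\theta/(4C_0B)\le\frac14+\theta^{2N}\le\frac12$. We have shown that $\|R_b^{2N}\|_b\le1-B^{-A_2}$. Consequently, for every $\phi$,
\[
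|R_b^n\phi|_\infty\le(1-B^{-A_2})^{[n/(2N)]}\|\phi\|_b\le2\exp\{-nB^{-A_2}/(2N)\}\|\phi\|_\theta .
\]
Finally, $2N$ is bounded by a power of $B$.
\end{proof}

\subsection{Low frequencies}

Let $g$ be almost invariant. By scaling, we take $C_g=1$. Define
\[
I(t)=\int_Y\int_0^{H(y)}g(Fy,t-x)\,dx\,d\mu .
\]
By invariance of $\mu$,
\[
I'(t)=\int_Y\{g(y,t)-g(Fy,t-H(y))\}\,d\mu=O(\xi(t)/t).
\]
So $I(t)=I(\infty)+O(\xi(t))$, where $|I(\infty)|\le\int Q\,d\mu$. We set $c_g=I(\infty)/\int H\,d\mu$ and replace $g$ by $g-c_g$. From now on, $|g|\le C$ and $|I(t)|\le C\xi(t)$ for $t>0$. Write
\[
G_\phi(t)=\int_Y\phi\,g(\cdot,t)\,d\mu,\qquad
E(t)=\sup\{|G_\phi(u)|:u\ge t,\ \|\phi\|_\theta\le1\}.
\]
Then $E$ is bounded and nonincreasing, and we must show that $E(t)\le C\xi(t)$.

Fix a real Schwartz function $k$ whose Fourier transform $\hat k(b)=\int e^{-ibu}k(u)\,du$ equals $1$ on $[-1,1]$. For $L\ge1$, let $k_L(u)=L^{-1}k(u/L)$. Since $k_L$ decays rapidly, every bounded $f:\R\to\R$ satisfies
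\begin{align}\label{eq-conv}
\textstyle|k_L*f(t)|\le C\sup_{[t/2,\,3t/2]}|f|+C_L|f|_\infty\,\xi(t),
\end{align}
where $C_L$ denotes a constant that may depend on $L$.

\begin{lemma}\label{lem-low}
There is $L\ge1$, independent of $g$ and $m$, such that
\[
|k_L*G_\phi(t)|\le2^{-\beta-1}E(t/2)+C\xi(t)\quad\text{for all $t\ge2$, $\|\phi\|_\theta\le1$.}
\]
\end{lemma}

\begin{proof}
By~\eqref{eq-Rn} and~\eqref{eq-H}, $\|RH\|_\theta<\infty$. Let $c=\int\phi\,d\mu/\int H\,d\mu$ and $\psi=\sum_{n\ge0}R^n(\phi-cRH)$. By~\eqref{eq-gap},
\[
\phi=\psi-R\psi+cRH,\qquad |c|+\|\psi\|_\theta\le C .
\]
Hence
\[
G_\phi(t)=\int_Y\{\psi(y)g(y,t)-\psi(y)g(Fy,t)+cH(y)g(Fy,t)\}\,d\mu .
\]
We replace $g(y,t)$ by $g(Fy,t-H(y))$, and subtract $cI(t)$. Up to an error that is bounded on $\R$ and is $O(\xi(t))$ for $t\ge1$, this shows that $G_\phi(t)$ equals
\[
\int_Y\Bigl\{c\int_0^{H(y)}[g(Fy,t)-g(Fy,t-x)]\,dx-\psi(y)[g(Fy,t)-g(Fy,t-H(y))]\Bigr\}\,d\mu .
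\]
On convolving with $k_L$, the differences pass from $g$ to $k_L$. So by~\eqref{eq-conv},
\begin{align}\label{eq-K}
k_L*G_\phi(t)=\int_\R\int_YK_u(y)\,g(Fy,t-u)\,d\mu\,du+O(C_L\xi(t)),
\end{align}
where
\[
K_u=c\,\Phi_u(H)-\psi\,\Phi_u'(H),\qquad \Phi_u(x)=\int_0^x\{k_L(u)-k_L(u-z)\}\,dz .
\]

Consider first the range $u>t/2$. We have $\int_\R|K_u|\,du\le CQ$ on all of $Y$, and $\int_{t/2}^\infty|K_u|\,du\le CQ\int_{t/4}^\infty|k_L|$ on $\{Q\le t/4\}$. By~\eqref{eq-Q}, this range contributes at most $C_L\xi(t)$ to~\eqref{eq-K}.

For $u\le t/2$, the inner integral in~\eqref{eq-K} is $G_{RK_u}(t-u)$, which has modulus at most $\|RK_u\|_\theta E(t/2)$. It therefore suffices to show that $\int_\R\|RK_u\|_\theta\,du\to0$ as $L\to\infty$, uniformly in $\phi$. Fix $j$, write $q=Q(j)$, and let
\[
M_j(u)=\sup_{|x|\le q}\{|\Phi_u(x)|+|\Phi_u'(x)|+|\Phi_u''(x)|\}.
\]
By~\eqref{eq-H} and~\eqref{eq-interp}, $\|K_u\circ\sigma_j\|_\theta\le Cq^\epsilon M_j(u)$. Also
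\[
M_j(u)\le|k_L'(u)|+\int_{-q}^q\{|k_L(u)-k_L(u-z)|+|k_L'(u-z)|+|k_L''(u-z)|\}\,dz .
\]
Now $\int(|k_L'|+|k_L''|)\le C/L$ and $\int|k_L(u)-k_L(u-z)|\,du\le C\min\{1,|z|/L\}$. Since $q,L\ge1$, it follows that $\int M_j\,du\le Cq\min\{1,q/L\}$. By~\eqref{eq-Rn},
\[
\int_\R\|RK_u\|_\theta\,du\le C\int_YQ^{1+\epsilon}\min\{1,Q/L\}\,d\mu,
\]
with $C$ independent of $L$. This tends to zero by dominated convergence.
\end{proof}

\subsection{High frequencies}

Fix $L$ as in Lemma~\ref{lem-low}, and let $A$ be given by Lemma~\ref{lem-D} with $\delta=1/L$. Set $a=(\beta+1)(\beta+2)$ and fix an integer $m\ge Aa+2$. We suppose that $g$ has order $m$.

\begin{lemma}\label{lem-high}
$|G_\phi(t)-k_L*G_\phi(t)|\le C\xi(t)$ for all $t\ge2$, $\|\phi\|_\theta\le1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and compactly supported, with $\zeta=1$ on $[-2,2]$. Fix $t$, put $n=\lceil t^{1/(\beta+2)}\rceil$, and define
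\[
W(y,u)=\zeta(u/t)g(y,u),\qquad \Gamma(u)=\int_Y\phi(y)\,W(F^ny,u-H_n(y))\,d\mu .
\]
Let $u\in[t/2,3t/2]$. If $Q_n(y)<t/4$, then $u-H_i(y)\in[t/4,2t]$ for $0\le i\le n$, and so
\[
\textstyle|g(y,u)-W(F^ny,u-H_n(y))|\le\sum_{i<n}e_{t/4}(F^iy).
\]
Hence by~\eqref{eq-Q},
\[
|G_\phi(u)-\Gamma(u)|\le C\mu(Q_n\ge t/4)+Cn\xi(t)/t\le Cn^{\beta+2}\xi(t)/t\le C\xi(t).
\]
Since $|G_\phi|+|\Gamma|\le C$ on $\R$, it suffices by~\eqref{eq-conv} to prove the lemma with $\Gamma$ in place of $G_\phi$.

The function $\Gamma$ is continuous and integrable, and
\[
\hat\Gamma(b)=\int_Ye^{-ibH_n(y)}\phi(y)\,\hat W(F^ny,b)\,d\mu=\int_YR_b^n\phi\;\hat W(\cdot,b)\,d\mu .
\]
Integration by parts gives $|\hat W(y,b)|\le Ct(2+|b|)^{-m}$. For $|b|\ge1/L$, Lemma~\ref{lem-D} gives $|R_b^n\phi|_\infty\le Cn^{-a}(2+|b|)^{Aa}$. For $|b|\le1/L$, we have $\hat k_L(b)=1$. By Fourier inversion,
\[
|\Gamma(t)-k_L*\Gamma(t)|\le Ctn^{-a}\int_\R(2+|b|)^{Aa-m}\,db\le Ct^{-\beta}\le C\xi(t),
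\]
as required.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-core}}
Choose $t_0\ge2$ so that $\xi$ decreases on $[t_0,\infty)$. By Lemmas~\ref{lem-low} and~\ref{lem-high},
\[
E(t)\le2^{-\beta-1}E(t/2)+C\xi(t)\quad\text{for $t\ge t_0$.}
\]
Since $\xi(t/2)\le2^\beta\xi(t)$, the ratio $f=E/\xi$ satisfies $f(t)\le\frac12f(t/2)+C$ for $t\ge t_0$. It is bounded on $(0,t_0]$, say by $C'$. By induction on $i$, we obtain $f\le\max\{C',2C\}$ on $(0,2^it_0]$ for all $i$.
\end{pfof}

\section{Decay for nonuniformly expanding semiflows}
\label{sec-exp}

This section contains the proof of Theorem~\ref{thm-exp}. Let $\theta_0=\lambda^{-\eta}$. By (1), (2) and (4), $F$ is Gibbs-Markov for an invariant probability measure $\mu$ whose density with respect to $\mu_0|Y$ is bounded above and below~\cite{Y99}. The measure $\nu$ is given by
\begin{align}\label{eq-nu}
\textstyle\int f\,d\nu=\bigl(\int r\,d\mu\bigr)^{-1}\int_Y\sum_{\ell<r(y)}f(T^\ell y)\,d\mu .
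\end{align}
Since $H\le|h|_\infty r$, we have
\begin{align}\label{eq-tail}
\mu(H\ge t)\le C\xi(t)/t .
\end{align}
In this section and the next, boundedness of $h$ and the tail condition on $r$ are used only through~\eqref{eq-tail}.

By (2) and (3),
\begin{align}\label{eq-u}
d(T^\ell y,T^\ell y')\le C\lambda^{-s(y,y')}\quad\text{for $y,y'\in Y_j$, $0\le\ell<r(j)$,}
\end{align}
and so by (5),
\begin{align}\label{eq-hl}
|h_\ell(y)-h_\ell(y')|\le Cr(j)\theta_0^{s(y,y')}\quad\text{for $y,y'\in Y_j$, $0\le\ell\le r(j)$.}
\end{align}
As $r\le H/h_*$, it follows that $\sup_{Y_j}H\le C\inf_{Y_j}H$. Let $Q(j)$ be a large constant multiple of $\sup_{Y_j}H$. Then~\eqref{eq-H} holds, and we may assume that $Q\ge r$ and $Q\ge H+h_*$.

\subsection{Regularity of observables}

\begin{lemma}\label{lem-shadow}
Let $\|v\|_{1,\eta}\le1$. Suppose that $T^\ell y$ and $T^\ell y'$ lie in the same set $T^iY_j$, $0\le i<r(j)$. If $h_\ell(y)\le u\le h_{\ell+1}(y)$ and $u'\ge0$, then
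\[
|v(T_uy)-v(T_{u'}y')|\le Cd(T^\ell y,T^\ell y')^\eta+|(u-h_\ell(y))-(u'-h_\ell(y'))| .
\]
\end{lemma}

\begin{proof}
Write $x=T^\ell y$, $x'=T^\ell y'$, $z=u-h_\ell(y)$ and $z'=\min\{z,h(x')\}$. Since $z\le h(x)$, condition (5) gives $|z-z'|\le Cd(x,x')^\eta$. Move from $T_uy=(x,z)$ to $(x,z')$ along the orbit of $y$, then across to $(x',z')$, and then to $T_{u'}y'$ along the orbit of $y'$. The changes in $v$ are at most $|z-z'|$, $d(x,x')^\eta$ and $|h_\ell(y')+z'-u'|$.
\end{proof}

Next, we cut $v$ into excursions from $Y$ without introducing jumps. Let $\Lambda(u)=\min\{1,\max\{0,u/h_*\}\}$, and define
\[
U(y,u)=\{\Lambda(u)-\Lambda(u-H(y))\}\,v(T_uy)\quad\text{for $y\in Y$, $u\ge0$,}
\]
with $U(y,u)=0$ for $u<0$.

\begin{prop}\label{prop-U}
Let $\|v\|_{1,\eta}\le1$. Then
\begin{itemize}
\item[(a)] $|U|\le1$, and $U(y,\cdot)$ is $C$-Lipschitz with support in $[0,H(y)+h_*]$;
\item[(b)] $\int vf\,d\nu^h=|H|_1^{-1}\int_Y\int_0^\infty U(y,u)f(T_uy)\,du\,d\mu$ for all bounded measurable $f$;
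\item[(c)] $|U(y,u)-U(y',u)|\le CQ(j)\theta_0^{s(y,y')}$ for $y,y'\in Y_j$, $u\in\R$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) is clear. By~\eqref{eq-nu} and invariance of $\nu^h$, for every $x\ge0$,
\[
\int vf\,d\nu^h=|H|_1^{-1}\int_Y\int_x^{x+H(y)}(vf)(T_uy)\,du\,d\mu .
\]
Averaging over $x\in[0,h_*]$ gives (b).

In (c) we may assume, by symmetry and (a), that $H(y)\ge H(y')$, $s(y,y')\ge2$ and $0\le u\le H(y)+h_*$. Then $h_\ell(y)\le u\le h_{\ell+1}(y)$ for some $\ell\le r(j)$. Since $Fy$ and $Fy'$ lie in the same partition element, \eqref{eq-u} holds also for $\ell=r(j)$. Now apply Lemma~\ref{lem-shadow} with $u'=u$, and use~\eqref{eq-hl} both there and for the factor involving $\Lambda$.
\end{proof}

The last preliminary moves the flow derivatives from $v$ to $w$.

\begin{prop}\label{prop-S}
Let $v\in C^{m+2,\eta}(X^h)$, $w\in L^\infty(X^h)$. Then $\rho_{v,w}=\rho_{\tilde v,\tilde w}$, where $\|\tilde v\|_{1,\eta}\le C\|v\|_{m+2,\eta}$, and $\tilde w$ is $C^m$ along orbits with $|\partial_t^i\tilde w|_\infty\le C|w|_\infty$ for $0\le i\le m$.
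\end{prop}

\begin{proof}
For $f$ bounded and Borel, let $Sf=\int_0^\infty e^{-x}f\circ T_x\,dx$. Along each orbit, $Sf$ is Lipschitz with derivative $Sf-f$ almost everywhere. Hence
\[
(v\,Sf)\circ T_1-v\,Sf=\int_0^1\{(v+\partial_tv)Sf-vf\}\circ T_u\,du .
\]
Integrating gives $\int vf\,d\nu^h=\int(v+\partial_tv)Sf\,d\nu^h$. We apply this with $f=w\circ T_t$ and with $f=1$. Since $S(w\circ T_t)=(Sw)\circ T_t$ and $\int Sw\,d\nu^h=\int w\,d\nu^h$, we obtain $\rho_{v,w}=\rho_{v+\partial_tv,\,Sw}$. Take $\tilde v=(1+\partial_t)^{m+1}v$ and $\tilde w=S^{m+1}w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-exp}}
\label{sec-pfexp}

If $H$ fails to be nonresonant on $Z$, then Proposition~\ref{prop-data} yields alternative (b) once the terms with $k<\alpha$ are discarded. So suppose that $H$ is nonresonant, and let $m$ be as in Theorem~\ref{thm-core}. We prove alternative (a) with $m+2$ derivatives. By Proposition~\ref{prop-S}, we may assume that $\|v\|_{1,\eta}\le1$, $\int v\,d\nu^h=0$, and that $w$ is $C^m$ along orbits with $|\partial_t^iw|\le1$ for $0\le i\le m$.

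Fix a smooth function $\zeta_0:\R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. Define
\begin{align}\label{eq-g}
g(y,t)=\zeta_0(t)\,w(T_ty),
\end{align}
with $g(y,t)=0$ for $t<0$. Then $g(y,u)=g(Fy,u-H(y))$ for $u\ge2Q(y)$. Taking $e_t=2\cdot1_{\{Q>t/2\}}$, we see that $g$ is almost invariant of order $m$ with $C_g\le C$.

Let $V(y,u)=U(y,H(y)-u)$, which vanishes for $|u|>Q(y)$. We apply Proposition~\ref{prop-U}(b) with $f=w\circ T_t-c_g$. The set $\{Q>t/2\}$ contributes $O(\xi(t))$ by~\eqref{eq-Q}. On its complement, $w(T_{t+H(y)-u}\,y)=g(Fy,t-u)$ for $|u|\le Q(y)$. Hence
\begin{align}\label{eq-sum}
|H|_1\,\rho_{v,w}(t)=\sum_{j:\,Q(j)\le t/2}\int_{-Q(j)}^{Q(j)}P_j(u)\,du+O(\xi(t)),
\end{align}
where
\[
P_j(u)=\int_{Y_j}V(y,u)\{g(Fy,t-u)-c_g\}\,d\mu=\int_YR(1_{Y_j}V(\cdot,u))\,\{g(\cdot,t-u)-c_g\}\,d\mu .
\]
By Proposition~\ref{prop-U}(a,c), \eqref{eq-H} and~\eqref{eq-interp},
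\begin{align}\label{eq-V}
|V|\le1,\qquad |V(y,u)-V(y',u)|\le CQ(j)^\epsilon\theta^{s(y,y')}\quad\text{for $y,y'\in Y_j$.}
\end{align}
So $\|R(1_{Y_j}V(\cdot,u))\|_\theta\le C\mu(Y_j)Q(j)^\epsilon$ by~\eqref{eq-Rn}. Since $|u|\le t/2$, Theorem~\ref{thm-core} gives
\begin{align}\label{eq-P}
|P_j(u)|\le C\mu(Y_j)Q(j)^\epsilon\,\xi(t).
\end{align}
We substitute this into~\eqref{eq-sum}. As $\int Q^{1+\epsilon}d\mu<\infty$, we conclude that $|\rho_{v,w}(t)|\le C\xi(t)$.
\qed

\section{Decay for nonuniformly hyperbolic flows}
\label{sec-hyp}

Theorem~\ref{thm-hyp} is also deduced from Theorem~\ref{thm-core}. We only need to check that the errors caused by collapsing stable leaves are small.

\subsection{Background on nonuniformly hyperbolic systems}
\label{sec-back}

We use the following structure from~\cite{Y98}, as in~\cite[Section~5.1]{M}. There is a set $Y\subset M$ with partition $\{Y_j\}$, a return time $r$ constant on each $Y_j$, and an induced map $F=T^r:Y\to Y$. The set $Y$ is partitioned into stable leaves $W^s(y)$, and also into unstable leaves $W^u(y)$; these are the intersections of the stable and unstable disks with $Y$. A stable leaf and an unstable leaf have exactly one common point. Each $Y_j$ is a union of stable leaves, and
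\[
FW^s(y)\subset W^s(Fy),\qquad F(W^u(y)\cap Y_j)=W^u(Fy)\qquad\text{for $y\in Y_j$.}
\]

Fix an unstable leaf $\bar Y$, and let $\bar y$ be the point where $W^s(y)$ meets $\bar Y$. The quotient map $\bar F:\bar Y\to\bar Y$, $\bar F\bar y=\overline{Fy}$, is Gibbs-Markov for an invariant probability measure $\bar\mu$ with bounded density with respect to $\mu^u$. There is an $F$-invariant probability measure $\mu$ on $Y$ that is carried to $\bar\mu$ by $y\mapsto\bar y$, and $\nu$ is given by~\eqref{eq-nu}. Set $s(y,y')=s(\bar y,\bar y')$. For some $\lambda>1$,
\begin{itemize}
\item[(P1)] $d(T^\ell y,T^\ell y')\le C\lambda^{-\ell}$ for all $\ell\ge0$, if $y'\in W^s(y)$;
\item[(P2)] $d(T^\ell y,T^\ell y')\le C\lambda^{-s(y,y')}$ for $0\le\ell<r(j)$, if $y,y'\in Y_j$ and $y'\in W^u(y)$.
\end{itemize}
(Our (P2) is the case $n=0$ of condition (P2) in~\cite{M}.)

Increase the Gibbs-Markov constant $\theta_0$ so that $\theta_0\ge\lambda^{-\eta/2}$. As before, \eqref{eq-tail} holds. By (P2), estimates~\eqref{eq-u} and~\eqref{eq-hl} hold for points on a common unstable leaf. By (P1), $H$ varies by at most $C$ on each stable leaf. Hence again $\sup_{Y_j}H\le C\inf_{Y_j}H$, and we define $Q$ as in Section~\ref{sec-exp}. Lemma~\ref{lem-shadow} and Proposition~\ref{prop-U} hold with the same proofs, where in part (c) we require $y'\in W^u(y)$.

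\subsection{Proof of Theorem~\ref{thm-hyp}}

Define $\chi(y)=\sum_{\ell\ge0}\{h(T^\ell y)-h(T^\ell\bar y)\}$ for $y\in Y$. Note that $\chi=0$ on $\bar Y$.

\begin{lemma}\label{lem-chi}
\begin{itemize}
\item[(i)] $|\chi(y)-(h_\ell(y)-h_\ell(\bar y))|\le C\lambda^{-\eta\ell}$ for $\ell\ge0$. In particular, $\chi$ is bounded.
\item[(ii)] $|\chi(y)-\chi(y')|\le C\theta_0^{s(y,y')}$ if $y'\in W^u(y)$.
\item[(iii)] $\bar H=H-\chi+\chi\circ F$ is constant on stable leaves.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from (P1) and (5). For (ii), let $s=s(y,y')$ and $\ell=[s/2]$. There are at most $i$ returns during the first $i$ iterates of $T$. So (P2) gives $|h(T^iy)-h(T^iy')|\le C\lambda^{-\eta(s-i)}$ for $i<\ell$, and hence $|h_\ell(y)-h_\ell(y')|\le C\lambda^{-\eta s/2}$. The same holds for $\bar y,\bar y'$, and (ii) follows from (i). Finally, if $y'\in W^s(y)$, then
\begin{align}\label{eq-chi}
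\chi(y)-\chi(y')=\sum_{\ell\ge0}\{h(T^\ell y)-h(T^\ell y')\}=H(y)-H(y')+\chi(Fy)-\chi(Fy'),
\end{align}
which is (iii).
\end{proof}

We enlarge the constant in the definition of $Q$ so that $Q\ge H+h_*+2|\chi|_\infty$ and~\eqref{eq-H} holds for $\bar H$ on $\bar Y$. Also $\int\bar H\,d\bar\mu=\int H\,d\mu>0$. Thus Section~\ref{sec-core} applies to $\bar F$, $\bar H$ and $Z\cap\bar Y$, and $R$ now denotes the transfer operator of $\bar F$.

If $F^qp=p$, then $\bar F^q\bar p=\bar p$ and $\bar H_q(\bar p)=H_q(p)$. So if $\bar H$ fails to be nonresonant, then alternative (b) follows from Proposition~\ref{prop-data}. Suppose therefore that $\bar H$ is nonresonant, and take $m$ from Theorem~\ref{thm-core}. Let $\|v\|_{1,\eta}\le1$, $\int v\,d\nu^h=0$ and $\|w\|_{m+1,\eta}\le1$. Define $g$ on $Y\times\R$ by~\eqref{eq-g}.

\begin{lemma}\label{lem-stable}
For each $t>0$ there is a function $\delta_t$ on $\bar Y$ with $\int\delta_t\,d\bar\mu\le C\xi(t)/t$ and
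\[
|g(y,u)-g(\bar y,u-\chi(y))|\le\delta_t(\bar y)\quad\text{for all $y\in Y$, $u\ge t$.}
\]
\end{lemma}

\begin{proof}
For $t\le1+|\chi|_\infty$, take $\delta_t=2$. Otherwise, choose $\ell$ with $h_\ell(y)\le u\le h_{\ell+1}(y)$. By Lemma~\ref{lem-shadow}, (P1) and Lemma~\ref{lem-chi}(i), the left-hand side is at most $C\lambda^{-\eta\ell}$. Moreover $t\le h_{\ell+1}(y)\le H_{\ell+1}(y)\le Q_{\ell+1}(\bar y)$. So we can take
\[
\textstyle\delta_t=C\sum_{\ell\ge0}\lambda^{-\eta\ell}\,1_{\{Q_{\ell+1}\ge t\}},
\]
and the bound on its integral follows from~\eqref{eq-Q}.
\end{proof}

On $\bar Y$ we have $\bar H=H+\chi\circ F$. If $y\in\bar Y$ and $u\ge t\ge2Q(y)$, then $g(y,u)=g(Fy,u-H(y))$, and by Lemma~\ref{lem-stable} this is within $\delta_{t/2}(\bar Fy)$ of $g(\bar Fy,u-\bar H(y))$. Hence the restriction of $g$ to $\bar Y\times\R$ is almost invariant of order $m$, with
\[
e_t=2\cdot1_{\{Q>t/2\}}+\delta_{t/2}\circ\bar F,\qquad C_g\le C .
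\]

We now follow Subsection~\ref{sec-pfexp}, this time with
\[
V(y,u)=U(y,H(y)+\chi(Fy)-u).
\]
Again $V$ vanishes for $|u|>Q(y)$. By Lemma~\ref{lem-chi}(ii), it satisfies~\eqref{eq-V} for $y'\in W^u(y)$. Suppose that $Q(y)\le t/2$ and $x=H(y)+\chi(Fy)-u\ge0$. Then $w(T_{t+x}y)=g(Fy,t+x-H(y))$, and this is within $\delta_{t/2}(\bar F\bar y)$ of $g(\bar F\bar y,t-u)$. After integration over $|u|\le t/2$ and over $y$, the error is at most $t\int\delta_{t/2}\,d\bar\mu\le C\xi(t)$. Therefore~\eqref{eq-sum} holds with
\[
P_j(u)=\int_Yf(y)\,G(\bar F\bar y)\,d\mu,\qquad f=1_{Y_j}V(\cdot,u),\qquad G=g(\cdot,t-u)-c_g .
\]

It remains to verify~\eqref{eq-P}. For $y\in Y$ and $n\ge1$, the points $z=F^ny$ and $z'=F^n\bar y$ lie on the same stable leaf, and $d(T^\ell z,T^\ell z')\le C\lambda^{-n-\ell}$ for $\ell\ge0$. By (5), \eqref{eq-chi} and Lemma~\ref{lem-shadow}, the differences
\[
h_\ell(z)-h_\ell(z'),\qquad\chi(Fz)-\chi(Fz'),\qquad v(T_xz)-v(T_xz')
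\]
are $O(\lambda^{-\eta n})$, uniformly in $\ell,x\ge0$. Hence so is $f(z)-f(z')$. Let $f_n$ be the restriction of $f\circ F^n$ to $\bar Y$. By invariance of $\mu$,
\[
P_j(u)=\int_Yf(F^ny)\,G(\bar F^{n+1}\bar y)\,d\mu=\int_{\bar Y}R^{n+1}f_n\;G\,d\bar\mu+O(\lambda^{-\eta n}).
\]
Let $\sigma$ be an inverse branch of $\bar F^{n+1}$. Then $f_n\circ\sigma=0$ unless $\bar F^n\sigma\bar Y\subset Y_j$, and the images of the latter branches have total measure $\mu(Y_j)$. For such a branch, $F^n\circ\sigma$ maps $\bar Y$ into a single unstable leaf within $Y_j$ and increases separation times by one. So $\|f_n\circ\sigma\|_\theta\le CQ(j)^\epsilon$ by~\eqref{eq-V}, and by~\eqref{eq-Rn},
\[
\|R^{n+1}f_n\|_\theta\le C\mu(Y_j)Q(j)^\epsilon\quad\text{uniformly in $n$.}
\]
Applying Theorem~\ref{thm-core} and letting $n\to\infty$, we obtain~\eqref{eq-P}. As before, it follows that $|\rho_{v,w}(t)|\le C\xi(t)$.
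\qed

\section{Decay for flows with unbounded roof functions}
\label{sec-unb}

\begin{pfof}{Theorem~\ref{thm-unb}}
By Sections~\ref{sec-exp} and~\ref{sec-hyp}, it is enough to verify~\eqref{eq-tail} with $\gamma=\beta+1$ for large $t$. Since $r$ has exponential tails, there is $c>0$ such that $\mu(r>c\ln t)\le Ct^{-(\beta+1)}$. If $r(y)\le c\ln t$ and $H(y)\ge t$, then $h(T^\ell y)\ge t/(c\ln t)$ for some $\ell<r(y)$. Hence by~\eqref{eq-nu},
\[
\mu(H\ge t)\le Ct^{-(\beta+1)}+C\nu\bigl(h\ge t/(c\ln t)\bigr)\le C(\ln t)^{\beta+1}t^{-(\beta+1)},
\]
as required.
\end{pfof}

\begin{thebibliography}{99}

\bibitem{Aar}
J.~Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Math. Surveys and Monographs \textbf{50}, Amer. Math. Soc., 1997.

\bibitem{AD}
J.~Aaronson and M.~Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.} \textbf{1} (2001) 193--237.

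\bibitem{BBM}
P.~B\'alint, O.~Butterley and I.~Melbourne. Polynomial decay of correlations for flows, including Lorentz gas examples. \emph{Comm. Math. Phys.} \textbf{368} (2019) 55--111.

\bibitem{Bowen}
R.~Bowen. \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. \textbf{470}, Springer, 1975.

\bibitem{BM}
O.~Butterley and I.~Melbourne. Disintegration of invariant measures for hyperbolic skew products. \emph{Israel J. Math.} \textbf{219} (2017) 171--188.

\bibitem{D98a}
D.~Dolgopyat. On decay of correlations in Anosov flows. \emph{Ann. of Math.} \textbf{147} (1998) 357--390.

\bibitem{D98b}
D.~Dolgopyat. Prevalence of rapid mixing in hyperbolic flows. \emph{Ergodic Theory Dynam. Systems} \textbf{18} (1998) 1097--1114.

\bibitem{Gor}
M.~I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10} (1969) 1174--1176.

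\bibitem{Gou}
S.~Gou\"ezel. Sharp polynomial estimates for the decay of correlations. \emph{Israel J. Math.} \textbf{139} (2004) 29--65.

\bibitem{M07}
I.~Melbourne. Rapid decay of correlations for nonuniformly hyperbolic flows. \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007) 2421--2441.

\bibitem{M}
I.~Melbourne. Decay of correlations for slowly mixing flows. \emph{Proc. London Math. Soc.} \textbf{98} (2009) 163--190. Statements and numbering refer to the version of 6 November 2006, arXiv:math/0611153.

\bibitem{M18}
I.~Melbourne. Superpolynomial and polynomial mixing for semiflows and flows. \emph{Nonlinearity} \textbf{31} (2018) R268--R316.

\bibitem{PZ}
M.~Pollicott and D.~Zhang. Rapid mixing for compact group extensions of hyperbolic flows. arXiv:2405.07356.

\bibitem{Sarig}
O.~M. Sarig. Subexponential decay of correlations. \emph{Invent. Math.} \textbf{150} (2002) 629--653.

\bibitem{Sinai}
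Y.~G. Sina{\u\i}. Gibbs measures in ergodic theory. \emph{Russian Math. Surveys} \textbf{27} (1972) 21--69.

\bibitem{Y98}
L.-S. Young. Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} \textbf{147} (1998) 585--650.

\bibitem{Y99}
L.-S. Young. Recurrence times and rates of mixing. \emph{Israel J. Math.} \textbf{110} (1999) 153--188.

\bibitem{Zh}
D.~Zhang. A remark on rapid mixing for hyperbolic flows. arXiv:2405.19241.

\end{thebibliography}
\end{document}
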